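\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\f}{\varphi}
\newcommand{\fp}{\mathrm{f.p.}\!}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}\ }
\begin{document}

\begin{center}
{\Large\bf Sharp stability results for periodic travelling\\[1ex]
shallow-water waves of arbitrary amplitude}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract.} We obtain an explicit condition for the orbital stability of periodic waves of generalized Benjamin-Bona-Mahony and Camassa-Holm equations. It compares a periodic wave with the solitary wave that has the same crest and trough. For power nonlinearities it gives sharp ranges of the speed and of the quasilinear coefficient in which all positive periodic waves are stable. We also show that every hyperelastic rod equation that has periodic waves, except Camassa-Holm, has unstable ones.\par}

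\section{Introduction.}

This paper is about the equation
\begin{equation}\label{eq}
u_t+(a(u))_x-u_{xxt}=\Big(b'(u)\frac{u_x^2}{2}+b(u)u_{xx}\Big)_x
\end{equation}
with smooth $a,b:\R\to\R$. Let $A(X)=\int_0^Xa$. The profile of a travelling wave $u=\f(x-vt)$ solves Newton's equation
\begin{equation}\label{newton}
(v-b(\f))\f'^2=2c_2+2c_1\f+v\f^2-2A(\f).
\end{equation}
By a {\it wave} we mean a smooth nonconstant periodic profile for which $v-b(\f)$ has no zeros. Stability means orbital stability in $H^1$ under perturbations of the same period (Definition 1).

Hakkaev, Iliev and Kirchev \cite{HIK} proved stability for several families of such waves. They used the Grillakis-Shatah-Strauss theory \cite{GSS}, which asks for a single negative eigenvalue and for the condition $\ddot d(v)>0$, where $\dot d(v)$ is the momentum of the wave. In each of their five main theorems $b$ is zero or small, and either $c_1=0$ or the amplitude is small. We remove these restrictions in the cases listed below. We write the Hessian of the action as a Hadamard finite-part integral and estimate its integrand pointwise. Neither elliptic functions nor Picard-Fuchs equations are needed.

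Let $\f_0=\min\f$, $\f_1=\max\f$, and let $\f_2$ be the value of $\f''$ at a minimum. With square brackets denoting divided differences, put
\begin{equation}\label{NK}
N(X)=2A[\f_0,\f_0,X],\qquad K(X)=N(X)-b(X)-2\f_2\,b[\f_0,X].
\end{equation}

\hd{Theorem I.} (The general equation.) {\it Suppose that $v>b$, $b'\ge0$, $a''>0$ and $a'''\ge0$ on $[\f_0,\f_1]$. The wave $\f$ is stable if
$$J:=\int_{\f_0}^{\f_1}\Big(\frac{(X-\f_0)K^2}{N'}\Big)'\frac{dX}{\sqrt{N(\f_1)-N(X)}}\ \ge\ 0 .$$
For $b=0$, this is the condition $\ddot d\ge0$ for the solitary wave with limit $\f_0$ at infinity and maximum $\f_1$.}

\medskip
In the next two theorems, $p\ge1$ is an integer and $\beta>0$.

\hd{Theorem II.} (The generalized BBM equation.) {\it Let $a(u)=2\omega u+\beta u^{p+1}$, $b=0$ and $v>0$.

{\rm(i)} For $v>2\omega$, all positive waves of speed $v$ are stable if and only if
\begin{equation}\label{sharp}
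(p\omega+2v)^2\le 2(p+4)v^2 .
\end{equation}

{\rm(ii)} For $v\le2\omega$ and $p\le4$, all positive waves of speed $v$ are stable.}

\hd{Theorem III.} (The single-power equation.) {\it Let $a(u)=\beta u^{p+1}$ and $b(u)=\gamma\beta u^p$.

{\rm(i)} If $0\le\gamma\le\frac2{p+2}$, every positive wave is stable. If $\frac2{p+2}<\gamma<p+1$, there are unstable positive waves.

{\rm(ii)} For every $\gamma\ge0$, all positive waves with $c_1\ge0$ are stable.

{\rm(iii)} For $p=1,2$, all positive waves with $c_1=0$ are stable for every $\gamma\in\R$. For each $p\ge3$ this is false when $-\gamma$ is large.}

\hd{Theorem IV.} (The hyperelastic rod equation.) {\it Let $a(u)=2\omega u+\frac32u^2$ and $b(u)=\gamma u$.

{\rm(i)} For $\gamma\ge0$, a wave is stable whenever
$$5-2\sqrt{10}\le\frac{(1-\gamma)(\f_1-\f_0)}{\min|v-\gamma\f|}\le5+2\sqrt{10}.$$

{\rm(ii)} If $(\gamma,\omega)=(3,0)$, there are no waves. Otherwise, all waves are stable if and only if $\gamma=1$, which is the Camassa-Holm equation.}

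\hd{Theorem V.} (Small-amplitude waves.) {\it Let $a,b$ be arbitrary and let $(v_0-b(X_0))(v_0-a'(X_0))<0$. Then every wave with $(\f_0,\f_1,v)$ sufficiently close to $(X_0,X_0,v_0)$ is stable.}

\medskip
These statements contain all five main theorems of \cite{HIK}. (For even $p$, the map $u\mapsto-u$ turns negative waves into positive ones.) Theorem I of \cite{HIK} concerns $p=2$, $c_1=0$, where (\ref{sharp}) reads $2v^2-2\omega v-\omega^2\ge0$. It assumes either $3v^2\ge8\omega^2$, or the strict form of (\ref{sharp}) together with a large period. The shorter waves left out there have $\ddot d<0$, but they are stable because the mass is also conserved. Theorems II and III of \cite{HIK} are the small-$|\gamma|$ case of Theorem III(iii). Theorems IV and V of \cite{HIK} are cases of Theorem V.

We now describe other related work. Stability criteria in terms of the Hessian of the action are due to Johnson \cite{J} for generalized BBM equations, and to Bronski, Johnson and Kapitula \cite{BJK} and Benzoni-Gavage, Mietka and Rodrigues \cite{BMR} for equations of KdV type. Theorem 1 below is a version of these criteria. Our contribution is to determine the signature at arbitrary amplitude. The long-wave limit was studied in \cite{Ga,J,BMR2}, and Theorem V is the analogue for (\ref{eq}) of a result in \cite{BMR2}. Explicit families of BBM-type waves, with $p=1,2$ or $4$, were treated in \cite{ASB,ABS,AP}.

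The boundary of (\ref{sharp}) consists of the classical critical speeds of solitary waves, see \cite{SS,Ni}. At those speeds the solitary wave is unstable (see \cite{Ni} and its references), whereas all positive periodic waves are still stable.

For the Camassa-Holm equation, Lenells \cite{Le} proved stability by inverse scattering, for data with $u-u_{xx}>0$. Geyer, Martins, Natali and Pelinovsky \cite{GMNP} derived a variational criterion. They proved stability on part of the existence region and checked the criterion numerically on all of it. The point of Theorem IV is therefore the case $\gamma\ne1$. For solitary waves of the rod equation, see \cite{CS}.

Section 2 recalls the Cauchy theory. Section 3 introduces a quadratic form associated with a wave, and Section 4 shows that its signature decides stability. Theorem I is proved in Section 5, Theorems II--IV in Section 6, and Theorem V in Section 7.

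\section{Local well-posedness.}

Let $H^s$ be the Sobolev space of $T$-periodic functions, with norm $\|\cdot\|_s$, and let $\langle\cdot,\cdot\rangle$ be the $L^2$ product. In the frame moving with speed $v$, (\ref{eq}) becomes
\begin{equation}\label{F}
u_t=F(u):=(v-b(u))u_x+(1-\partial_x^2)^{-1}\big[b(u)u_x-(a(u)+\tfrac12b'(u)u_x^2)_x\big].
\end{equation}
Data in $H^s$, $s>\frac32$, give a unique maximal solution $u\in C([0,t_0),H^s)$ \cite[Theorem 1]{HIK}. By the usual commutator estimates, a solution with smooth data exists and stays smooth as long as its $H^2$ norm is bounded.

\hd{Lemma 1.} {\it Let $u,\tilde u$ be smooth, with $u_t=F(u)$ and $\tilde u_t=F(\tilde u)+R$. While $\|\tilde u\|_3\le M$ and $\|u-\tilde u\|_2\le1$, we have}
$$\tfrac{d}{dt}\|u-\tilde u\|_2\le C(M)\|u-\tilde u\|_2+\|R\|_2 .$$

\hd{Proof.} Put $\rho=u-\tilde u$. The nonlocal part of $F$ is Lipschitz on bounded sets of $H^2$, and $\|(b(u)-b(\tilde u))\tilde u_x\|_2\le C\|\rho\|_2$. One integration by parts and the embedding $H^1\subset L^\infty$ give $|((v-b(u))\rho_x,\rho)_{H^2}|\le C\|\rho\|_2^2$. $\Box$

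\section{Periodic travelling waves and their quadratic form.}

Put $h=\f_1-\f_0$, $\bar X=\frac12(\f_0+\f_1)$, $y=(X-\f_0)/h$ and
$$\Pi=(X-\f_0)(\f_1-X),\qquad \kappa=v-b(X),\qquad r=2A[\f_0,\f_1,X]-v .$$
For a function of $X$, the subscripts $0,1$ denote its values at $\f_0,\f_1$. We often use that a divided difference of $f$ of order $k$ is an average of $f^{(k)}/k!$.

The right side of (\ref{newton}) vanishes at $\f_0$ and $\f_1$. Hence
\begin{equation}\label{U}
\f'^2=U(\f),\qquad U=\Pi r/\kappa,\qquad c_1+v\bar X=A[\f_0,\f_1].
\end{equation}
Up to translation, waves correspond exactly to triples $(\f_0,\f_1,v)$ with $\f_0<\f_1$ and $r\kappa>0$ on $[\f_0,\f_1]$. The reflection $x\mapsto-x$ changes the signs of $a,b,v$, so in the general theory we assume $\kappa>0$ and $r>0$. We take $\f$ even, with $\f(0)=\f_0$ and minimal period $T$.

The symbol $\fp\int$ denotes Hadamard's finite part at endpoint singularities of order $\frac32$. Since only half-integer powers occur, smooth changes of variable are allowed, and integration by parts gives no boundary terms at such endpoints. Set
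$$I[f]=-\fp\int_{\f_0}^{\f_1}f\,\Pi^{-3/2}dX .$$
As $(\sqrt{1-s^2})''=-(1-s^2)^{-3/2}$, for smooth $f$ we have
\begin{equation}\label{I}
I[f]=\int_{-1}^1f''(\bar X+\tfrac12hs)\sqrt{1-s^2}\,ds .
\end{equation}
In particular, $I$ vanishes on affine functions. For $C^1$ functions,
\begin{equation}\label{comp}
f\le g,\quad f_0=g_0,\quad f_1=g_1\quad\Longrightarrow\quad I[f]\ge I[g],
\end{equation}
because the difference is a convergent integral. The inequality is strict unless $f=g$. The same rule holds when there is only one singular endpoint.

On $C^\infty[\f_0,\f_1]$ define
$$q(f,g)=-\fp\int_{\f_0}^{\f_1}\frac{fg\,dX}{\kappa U^{3/2}}=I[fgW],\qquad W=\kappa^{1/2}r^{-3/2},$$
and write $q(f)=q(f,f)$. Note that $q(f)<0$ if $f\not\equiv0$ and $f_0=f_1=0$. Let
$$D=X^2-U,\qquad \cG={\rm span}\{1,X,D\},\qquad G=\Pi+U=\Pi(1+r/\kappa)\in\cG .$$
Up to a positive factor, $q|_{\cG}$ is the Hessian of the action $\oint\kappa\f'\,d\f$ with respect to $(c_2,c_1,v)$. We shall not need this fact.

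\section{Conservation laws, stability and instability.}

\hd{Definition 1.} The wave $\f$ is {\it stable} if for each $\varepsilon>0$ there is $\delta>0$ with the following property. Every solution $u\in C([0,t_0),H^s)$, $s>\frac32$, with $\|u(0)-\f\|_1<\delta$ satisfies $\inf_\xi\|u(t)-\f(\cdot-\xi)\|_1<\varepsilon$ on $[0,t_0)$. Otherwise $\f$ is {\it unstable}.

\medskip
As in \cite{HIK}, stability is asserted on the interval of existence, since solutions may break. The functionals
$$E=-\int_0^T\big(A(u)+\tfrac12b(u)u_x^2\big)dx,\quad Q=\tfrac12\int_0^T(u^2+u_x^2)dx,\quad V=\int_0^Tu\,dx$$
are conserved, and $\f$ is a critical point of $\Lambda=E+vQ+c_1V$. Equation (\ref{F}) is $u_t=\cJ\Lambda'(u)$, where $\cJ=(1-\partial_x^2)^{-1}\partial_x$. The operator $\cH=\Lambda''(\f)$ is the sum of $-\partial_x\kappa(\f)\partial_x$ and an even potential, and $\cH\f'=0$. Put
$$m=Q'(\f)=\f-\f''=\tfrac12D'(\f).$$
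The extrema of $\f$ are nondegenerate. So the smooth even $T$-periodic functions are exactly the functions $w(\f)$ with $w\in C^\infty[\f_0,\f_1]$.

\hd{Lemma 2.} {\it The operator $\cB w=\kappa(Uw'-\frac12U'w)$ maps $C^\infty[\f_0,\f_1]$ bijectively onto $\{f:q(f,1)=0\}$. Moreover, $\cH w(\f)=-(\cB w)'(\f)$ and}
\begin{equation}\label{B}
2q(\cB w,g)=\langle w(\f),g'(\f)\rangle,\qquad 2q(\cB w)=-\langle\cH w(\f),w(\f)\rangle .
\end{equation}

\hd{Proof.} For $z=w(\f)$ we have $(\cB w)(\f)=\kappa(\f'z'-\f''z)$. The $x$-derivative of this is $-\f'\cH z$, which gives the formula for $\cH$. Since $\cB w=\kappa U^{3/2}(w/\sqrt U)'$, integration by parts gives (\ref{B}), and in particular $q(\cB w,1)=0$. The operator is injective because $\sqrt U$ is not smooth. If $q(f,1)=0$, then
$$w=\sqrt U\ \fp\int_{\f_0}^X\frac{f}{\kappa U^{3/2}}=-\sqrt U\ \fp\int_X^{\f_1}\frac{f}{\kappa U^{3/2}}$$
solves $\cB w=f$. The first expression is smooth at $\f_0$ and the second at $\f_1$. $\Box$

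\hd{Theorem 1.} {\it If $q$ is positive definite on a two-dimensional subspace of $\cG$, then $\f$ is stable. If $q$ is negative definite on a two-dimensional subspace of $\cG$, then $\f$ is unstable.}

\hd{Proof.} Let $\mathcal C$ be the space of even $H^1$ functions orthogonal to $1$ and $m$. By (\ref{B}), a smooth $w(\f)$ lies in $\mathcal C$ if and only if $\cB w$ is $q$-orthogonal to $\cG$. Also, $\f'$ is a positive Dirichlet eigenfunction on $(0,T/2)$. Hence $\cH$ is coercive on odd functions orthogonal to $\f'$.

{\it Step 1: stability.} Let $q$ be positive definite on a plane $\mathcal P\subset\cG$. The map $g\mapsto(g_0,g_1)$ is then injective on $\mathcal P$, hence onto $\R^2$. Take a smooth nonzero $w(\f)\in\mathcal C$, put $f=\cB w$, and choose $g\in\mathcal P$ with the endpoint values of $f$. Then
$$q(f)+q(g)=q(f-g)\le0 .$$
If $g\ne0$, this gives $q(f)<0$. If $g=0$, then $f_0=f_1=0$ and again $q(f)<0$. Thus $\langle\cH w(\f),w(\f)\rangle>0$. The Rayleigh quotient of $\cH$ on $\mathcal C$ has a smooth minimizer, so $\cH$ is $H^1$-coercive on $\mathcal C$.

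The rest is the standard penalization argument, as in \cite{CNP}. For large $M$, the conserved functional
$$L(u)=\Lambda(u)-\Lambda(\f)+M(Q(u)-Q(\f))^2+M(V(u)-V(\f))^2$$
has a Hessian at $\f$ that is coercive on $\{\f'\}^\perp$. It is $C^2$ on $H^1$, and $L'(\f)=0$. Any $u$ near the orbit of $\f$ has a translate near $\f$ that is orthogonal to $\f'$. Taylor's formula then gives $L(u)\ge c\inf_\xi\|u-\f(\cdot-\xi)\|_1^2$ near the orbit, and stability follows.

{\it Step 2: a negative direction.} Let $q$ be negative definite on a plane $\mathcal N\subset\cG$. For affine $\ell\not\equiv0$, (\ref{I}) and (\ref{comp}) give
$$q\big(\ell\,(1-\Pi/h^2)W^{-1/2}\big)>I[\ell^2]\ge0 .$$
Subtracting the $q$-orthogonal projection onto $\mathcal N$ can only increase $q$. So there is a positive plane that is $q$-orthogonal to $\mathcal N$. It contains some $f\ne0$ that is $q$-orthogonal to all of $\cG$. By Lemma 2, $\cH$ has a negative direction in $\mathcal C$.

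{\it Step 3: a growing mode.} For $w\in\mathcal C$, the function $\cJ^{-1}w$ is odd and orthogonal to $\f'$. Hence $\cH z=\cJ^{-1}w$ has an odd solution $z$, unique modulo $\f'$. The form $\langle z,\cJ^{-1}w\rangle$ is equivalent to $\|w\|_0^2$. Therefore $\langle\cH w,w\rangle/\langle z,\cJ^{-1}w\rangle$ attains a negative minimum $-\lambda^2$ on $\mathcal C$, where $\lambda>0$. At a minimizer,
$$\cH w=\lambda^2\cJ^{-1}z+\alpha_1+\alpha_2m .$$
Since $\cJ m=\f'$, we can add a multiple of $\f'$ to $z$ so that $\cJ\cH w=\lambda^2z$ and $\cJ\cH z=w$. Then $w+\lambda z$ is an eigenfunction of $\cJ\cH$ with eigenvalue $\lambda$.

{\it Step 4: nonlinear instability.} We follow Grenier's scheme \cite{Gr}. The operator $\cJ\cH$ is a bounded perturbation of $\kappa(\f)\partial_x$ on each $H^s$, so it has compact resolvent. Let $\lambda>0$ now be its largest real eigenvalue, with smooth eigenfunction $w_1$. For $k\ge2$, the operator $k\lambda-\cJ\cH$ is invertible on smooth periodic functions. By expanding $F$, we can therefore choose $w_2,\dots,w_n$ recursively so that
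$$\tilde u=\f+\sum_{k=1}^n\zeta^kw_k,\qquad \zeta=\delta e^{\lambda t},$$
solves (\ref{F}) up to an error $O(\zeta^{n+1})$ in $H^2$.

Fix $n$ with $(n+1)\lambda>C(\|\f\|_3+1)$, the constant of Lemma 1, and let $u(0)=\tilde u(0)$. By Lemma 1 and Gronwall's inequality, $u$ exists and $\|u-\tilde u\|_2\le C'\zeta^{n+1}$ as long as $\zeta\le\zeta_*$. Here $\zeta_*>0$ is small and independent of $\delta$. The function $w_1$ is not a multiple of $\f'$. So at $\zeta=\zeta_*$ the distance from $u$ to the orbit of $\f$ is at least $c\zeta_*$, although $\|u(0)-\f\|_1=O(\delta)$. $\Box$

\section{Comparison with solitary waves.}

Let $\Gamma\in\cG$ be $D$ minus its tangent line at $\f_0$. By (\ref{newton}),
$$\kappa U=2\kappa_0\f_2(X-\f_0)+(X-\f_0)^2(v-N).$$
Since $\Gamma=(X-\f_0)^2+2\f_2(X-\f_0)-U$, it follows that
\begin{equation}\label{Gamma}
\Gamma=(X-\f_0)^2K/\kappa,\qquad K_1=\kappa_1(1+2\f_2/h)>\kappa_1 .
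\end{equation}
The recursion for divided differences gives
\begin{equation}\label{rN}
r_0=N_1-v,\qquad (r-r_0)\Pi=(X-\f_0)^2(N_1-N).
\end{equation}
When $a''>0$, we have $N'>0$, and integration by parts shows that
\begin{equation}\label{J}
2J=-\fp\int_{\f_0}^{\f_1}\frac{(X-\f_0)K^2\,dX}{(N_1-N)^{3/2}} .
\end{equation}

\hd{Proof of Theorem I.} The function $r$ is increasing and convex, with $r'>0$. Hence $\sigma=(r-r_0)/(r_1-r_0)$ satisfies $0<\sigma\le y<1$ on $(\f_0,\f_1)$. We have
$$r^{3/2}-r_0^{3/2}=\tfrac32\sigma\int_0^{r_1-r_0}(r_0+\sigma\tau)^{1/2}d\tau\ge\sigma^{3/2}(r_1^{3/2}-r_0^{3/2}),$$
and so, on the open interval,
\begin{equation}\label{key}
r^{3/2}>(1-y)r_0^{3/2}+(\sigma r_1)^{3/2}.
\end{equation}
Let $g=\alpha_1(1-y)+\alpha_2\Gamma$ with $(\alpha_1,\alpha_2)\ne(0,0)$. Use (\ref{key}), the Cauchy-Schwarz inequality, and then $\kappa_1\le\kappa\le\kappa_0$:
\begin{align*}
g^2W&\le\kappa^{1/2}\Big(\frac{\alpha_1^2(1-y)}{r_0^{3/2}}+\frac{\alpha_2^2\Gamma^2}{(\sigma r_1)^{3/2}}\Big)\\
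&\le\alpha_1^2W_0(1-y)+\alpha_2^2\frac{(X-\f_0)^4K^2}{(\kappa_1r_1\sigma)^{3/2}} .
\end{align*}
The last term is $O(y^{5/2})$ at $\f_0$. The right side is thus $C^1$, and it equals $g^2W$ at both endpoints. The inequality is strict at interior points where $g\ne0$. Since $I[1-y]=0$, formulas (\ref{comp}), (\ref{rN}) and (\ref{J}) yield
$$q(g)>2\alpha_2^2\Big(\frac{r_1-r_0}{\kappa_1r_1}\Big)^{3/2}J\ge0 .$$
By Theorem 1, $\f$ is stable.

It remains to interpret $J$. Fix $X_0$ and write $N(X)=2A[X_0,X_0,X]$. A solitary wave with limit $X_0$ and maximum $X_1$ has speed $v_*=N(X_1)$, and for it $U=(X-X_0)^2(v_*-N)/(v_*-b)$. Its momentum relative to the background is
$$\dot d(v_*)=\int_{X_0}^{X_1}(X-X_0)\Big(\sqrt{\frac{v_*-b}{v_*-N}}+\sqrt{\frac{v_*-N}{v_*-b}}\Big)dX .$$
Differentiate in $v_*$, after an integration by parts near $X_1$. This gives $\ddot d(v_*)=S(X_0,X_1)$, where
\begin{equation}\label{S}
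S(X_0,X_1):=-\frac12\,\fp\int_{X_0}^{X_1}\frac{(X-X_0)(N-b)^2\,dX}{[(v_*-b)(v_*-N)]^{3/2}} .
\end{equation}
For $b=0$ we have $K=N$ and $N_1>v>0$, so $J=N_1^{3/2}S(\f_0,\f_1)$. $\Box$

\medskip
The next two propositions provide unstable waves. In them, $N$ and $v_*$ are as in (\ref{S}). The first is a form of the long-wave principle of \cite{Ga,J,BMR2}.

\hd{Proposition 1.} {\it Let $a''>0$ on $(X_0,X_1]$, $v_*>b$ on $[X_0,X_1]$, and $S(X_0,X_1)<0$. Then every wave with $(\f_0,\f_1,v)$ sufficiently close to $(X_0,X_1,v_*)$ is unstable. The triples $(X_0,X_1,v_*-\varepsilon)$ with small $\varepsilon>0$ give such waves.}

\hd{Proof.} The last claim follows from (\ref{rN}). Let $(\f_0,\f_1,v)\to(X_0,X_1,v_*)$. Then $r_0\to0$ and $2\f_2=hr_0/\kappa_0\to0$, so $K\to N-b$. Moreover,
$$r=r_0+2(X-\f_0)A[\f_0,\f_0,\f_1,X]\ge cy$$
with a fixed $c>0$. By dominated convergence near $y=0$ and smooth convergence near $y=1$, we get $q(\Gamma)\to2S(X_0,X_1)<0$ and $q(\Gamma,G)=O(1)$. On the other hand, $-q(G)\ge\int W\Pi^{1/2}dX\to\infty$ by Fatou's lemma, because the limit integrand behaves like $1/y$. So $q$ is eventually negative definite on ${\rm span}\{\Gamma,G\}$, and Theorem 1 applies. $\Box$

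\hd{Proposition 2.} {\it Let $a''>0$ and $b'>0$ on $[X_0,X_c]$, where $X_c>X_0$ is a simple zero of $N-b$. Let $X_1\to X_c$ from the side on which $N>b$. Then $v_*>b$ on $[X_0,X_1]$ and $S(X_0,X_1)\to-\infty$.}

\hd{Proof.} Put $\varepsilon=N(X_1)-b(X_1)>0$, so that $v_*-b\ge\varepsilon$. Write $X=X_1-\varepsilon\tau$. For $0\le\tau\le1$, the functions $(N-b)/\varepsilon$, $(v_*-b)/\varepsilon$ and $(v_*-N)/(\varepsilon\tau)$ are bounded in $C^1$, and the last two are bounded away from zero. Hence this part of (\ref{S}) is $O(1)$. On the rest of the interval the integrand is nonnegative. Its pointwise limit behaves like a positive multiple of $(X_c-X)^{-1}$, so Fatou's lemma completes the proof. $\Box$

\section{Examples.}

We shall use the following consequence of the recursion for Euler's beta function. For $\mu>0$,
\begin{equation}\label{beta}
-\fp\int_0^1\frac{\psi^{\mu-1}(1-\lambda(1-\psi))^2}{(1-\psi)^{3/2}}\,d\psi=B(\mu,\tfrac12)P_\mu(\lambda),
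\end{equation}
where $P_\mu$ is the concave polynomial
$$P_\mu(\lambda)=2\mu-1+2\lambda-\frac{\lambda^2}{2\mu+1}.$$

In the first two examples we rescale time so that $\beta=(p+2)/2$. This changes neither $\omega/v$, nor $\gamma$, nor the sign of $c_1$. Thus $2A=2\omega X^2+X^{p+2}$. For a positive wave, put $z=(X-\f_0)/\f_0$. Then $N-2\omega$ is a positive multiple of
$$n(z)=2\int_0^1(1-\tau)(1+\tau z)^pd\tau=\frac{2\,[(1+z)^{p+2}-1-(p+2)z]}{(p+1)(p+2)z^2}.$$
Let $\psi=(N-2\omega)/(N_1-2\omega)\in(0,1]$. The next lemma reduces the background $\f_0$ to zero.

\hd{Lemma 3.} {\it Let $\Phi\ge0$ be continuous on $[0,1]$ and smooth near $1$. Suppose that $K^2\le\Phi(\psi)$ on $[\f_0,\f_1]$, with equality at $\f_1$. Then, for some $C>0$,}
$$J\ge-C\ \fp\int_0^1\Phi(\psi)\,\psi^{2/p-1}(1-\psi)^{-3/2}d\psi .$$

\hd{Proof.} Write $(X-\f_0)dX=\chi\,\psi^{2/p-1}d\psi$. It is enough to show that $\chi$ increases. Indeed, the right side of (\ref{J}) then can only decrease when we replace $\chi K^2$ by $\chi_1\Phi$ and extend the integration down to $\psi=0$.

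Let $e=zn'/n\in(0,p)$ and $c=1-2/p$. Note that $1+ce>0$. As $\chi$ is proportional to $z^2n^{-2/p}/e$, we need
\begin{equation}\label{e}
ze'<2e(1-e/p).
\end{equation}
The formula for $n$ gives $z(1+z)n'=(pz-2)n+2$. Dividing by $n$ and differentiating, we obtain the Riccati equation
$$z(1+z)e'=z(p-e)(1+e)-e(2+e).$$
Therefore
$$(1+z)\big[2e(1-e/p)-ze'\big]=e(4+ce)-z(p-e)(1+ce),$$
and (\ref{e}) is equivalent to
$$\Omega(z):=\frac{e(4+ce)}{z(p-e)(1+ce)}>1 .$$
Since $e\sim pz/3$ at $z=0$, we have $\Omega(0+)=4/3$. At a point where $\Omega=1$, equality holds in (\ref{e}), and hence
$$z\Omega'=1-\frac{6ce\,(1-e/p)}{(4+ce)(1+ce)}\ge\frac13 .$$
Here we used $(4+ce)(1+ce)\ge9ce$. So $\Omega$ cannot descend to $1$. $\Box$

\hd{Example 6.1: the generalized BBM equation.}

\hd{Proof of Theorem II.} Here $K=N=N_1(1-\lambda_*(1-\psi))$, where $\lambda_*=1-2\omega/N_1$. By Lemma 3, (\ref{beta}) and Theorem I, a positive wave is stable if $P_{2/p}(\lambda_*)\ge0$. We have
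$$p(p+4)P_{2/p}(\lambda)=8(p+4)-(p\lambda-p-4)^2 .$$
Thus $P_{2/p}(1)>0$, and (\ref{sharp}) says that $P_{2/p}(1-2\omega/v)\ge0$. Since $N_1>v>0$, the number $\lambda_*$ lies between $1$ and $1-2\omega/v$. Concavity proves the sufficiency in (i). In case (ii), $N_1>2\omega>0$ gives $0<\lambda_*<1$, and $P_{2/p}(0)\ge0$ for $p\le4$.

Suppose now that $v>2\omega$ and that (\ref{sharp}) fails. Take $X_0=0$ and $X_1^p=v-2\omega$. Then $N=2\omega+X^p$ and $v_*=v$. The substitution $\psi=(X/X_1)^p$ shows that $S(0,X_1)$ is a positive multiple of $P_{2/p}(1-2\omega/v)<0$. For small $\varepsilon>0$, the triple $(\varepsilon,X_1,v)$ has $r>0$, so it defines a positive wave of speed $v$. This wave is unstable by Proposition 1. $\Box$

\hd{Example 6.2: single power nonlinearities.} Now $\omega=0$ and $b=\theta X^p$, where $\theta=\gamma(p+2)/2$. All waves in this example are positive.

\hd{Proposition 3.} {\it If $0\le\theta\le1$ and $c_1\le0$, then $\f$ is stable.}

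\hd{Proof.} Since $r_0+\kappa_0=N_1-b_0>a'(\f_0)-b_0>0$, both $r$ and $\kappa$ are positive. By (\ref{newton}),
$$\kappa D=(1-\theta)X^{p+2}-2c_1X-2c_2 .$$
Differentiating at $\f_0$, where $D_0=\f_0^2$, we see that $D'_0\ge0$. By (\ref{Gamma}), $K=\kappa D[\f_0,\f_0,X]$. The Leibniz rule for divided differences now gives
$$K=(1-\theta)N+D'_0\,b[\f_0,X]+\f_0^2\,b[\f_0,\f_0,X].$$
So $K$ is a nonzero combination, with nonnegative coefficients, of functions
$$k_j(z)=\int_0^1(1+\tau z)^j\varrho(\tau)\,d\tau,\qquad \max(0,p-2)\le j\le p,$$
where $\varrho=1$ or $\varrho=1-\tau$. In particular, $K$ is positive and nondecreasing.

For $j\ge1$ we have $k_j'/k_j=j\bar\tau/(1+z\bar\tau)$, where $\bar\tau$ is the mean of $\tau$ for the weight $\varrho(\tau)(1+\tau z)^{j-1}$. The second factor of this weight is nondecreasing, so $\frac13\le\bar\tau\le1$. For $p\ge3$ it follows that
$$\frac{d\log K}{dz}\ge\frac{p-2}{3+z}\ge\frac{p-2}{3p}\cdot\frac p{1+z}\ge\frac{p-2}{3p}\,\frac{d\log\psi}{dz}.$$
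Hence, for every $p$, we have $K\le K_1\psi^\nu$ with $\nu=\max(0,\frac{p-2}{3p})$. Apply Lemma 3 and (\ref{beta}) with $\lambda=0$ and $\mu=2/p+2\nu>\frac23$. This gives $J>0$, and Theorem I applies. $\Box$

\medskip
For $c_1\ge0$ we use $\f$ itself as a negative direction of $\cH$. This is a familiar device for homogeneous equations, used for instance in \cite{GMNP}. Since $E''(\f)\f=(p+1)E'(\f)$, we have $\cH\f=-pvm-(p+1)c_1$. By Lemma 2, the function $f=\cB X$ belongs to $\cG$, and
\begin{equation}\label{hom}
q(f,1)=0,\qquad 2q(f,X)=V,\qquad 2q(f)=2pvQ+(p+1)c_1V,
\end{equation}
where $Q$ and $V$ are evaluated at $\f$.

\hd{Proposition 4.} {\it If $\theta\ge0$ and $c_1\ge0$, then $\f$ is stable.}

\hd{Proof.} Euler's identity reads
$$(p+1)A[\f_0,\f_1]=\f_0A[\f_0,\f_0,\f_1]+\f_1A[\f_0,\f_1,\f_1].$$
With (\ref{U}), this becomes
\begin{equation}\label{euler}
pv+(p+1)\frac{c_1}{\bar X}=\frac{\f_0r_0+\f_1r_1}{\f_0+\f_1}\ge r_0 ,
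\end{equation}
where we used that $r$ increases. If $v\le0$, then $r>0$ by its definition. If $v>0$, the equality in (\ref{euler}) excludes $r<0$. Thus $r,\kappa>0$ and $v>b\ge0$.

Both $W$ and $\kappa/r$ decrease. The measure $dx=(\kappa/r)^{1/2}\Pi^{-1/2}dX$ is therefore a symmetric measure times a decreasing factor. Consequently,
$$0<V\le T\bar X,\qquad T\le2\pi(\kappa_0/r_0)^{1/2}=2\pi r_0W_0 .$$
Also $2Q>V^2/T$. So (\ref{hom}) and (\ref{euler}) give $q(f)>r_0V^2/(2T)$. For $\ell=\f_1-X$, (\ref{comp}) and (\ref{I}) give
$$q(\ell)\ge W_0I[\ell^2]=\pi W_0\ge T/(2r_0).$$
Hence $q(f)q(\ell)>V^2/4=q(f,\ell)^2$, and Theorem 1 applies to ${\rm span}\{f,\ell\}$. $\Box$

\hd{Proof of Theorem III.} Part (ii) is Proposition 4. Together with Proposition 3, it gives the stability assertion in (i).

Let $1<\theta<\frac12(p+1)(p+2)$ and $X_0=1$. Then $N$ is a monic polynomial of degree $p$ with positive coefficients. On $[1,\infty)$, the ratio $N/X^p$ has negative derivative and falls from $\frac12(p+1)(p+2)$ to $1$. So $N-b$ has a simple zero $X_c>1$. Propositions 2 and 1 complete the proof of (i).

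For (iii), it remains to consider $\theta<0$ and $c_1=0$. Then $v>0$ by (\ref{U}), and $\kappa>0$.

Let $p\le2$. By (\ref{hom}), it suffices to prove $q(1)>0$. Put $\xi=X^{1+p/2}$ and $k=4/(p+2)\in\{1,\frac43\}$. Then
$$\kappa U=2c_2+v\xi^k-\xi^2=(\xi-\xi_0)(\xi_1-\xi)\rho,\qquad \rho=1-v\,(\xi^k)[\xi_0,\xi_1,\xi]>0,$$
and
$$q(1)=-\frac2{p+2}\ \fp\int_{\xi_0}^{\xi_1}\frac{(v\xi^{k-2}+|\theta|)^{1/2}\rho^{-3/2}}{[(\xi-\xi_0)(\xi_1-\xi)]^{3/2}}\,d\xi .$$
The third derivative of $\xi^k$ is nonpositive and the fourth is nonnegative. So $\rho$ is nondecreasing and concave. Both factors of the numerator are thus positive, nonincreasing and convex, and the first is strictly convex. Their product is strictly convex, and (\ref{I}) in the variable $\xi$ gives $q(1)>0$.

Let $p\ge3$ and $v=1$. For small $\f_0>0$, the function
$$\kappa U=X^2-\f_0^2-X^{p+2}+\f_0^{p+2}$$
and its zero $\f_1$ do not depend on $\theta$. Moreover, $\f_1\to1$ as $\f_0\to0$. As $\theta\to-\infty$, we have $G\to\Pi$. The form $-|\theta|^{-1/2}q$ on ${\rm span}\{\f_1-X,G\}$ therefore converges to the form
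$$\ell\mapsto\fp\int_{\f_0}^{\f_1}(\f_1-X)^2\ell^2X^{p/2}(\kappa U)^{-3/2}dX$$
on affine functions. By Theorem 1, it suffices to show that this form is positive definite for some $\f_0$.

Discard the nonnegative contribution of $X>M\f_0$, and put $X=\f_0s$. After division by $\f_0^{p/2-2}$, the remaining part converges as $\f_0\to0$ to
$$\fp\int_1^M(\alpha_1+\alpha_2(s-1))^2s^{p/2}(s^2-1)^{-3/2}ds .$$
By the comparison rule, this is smallest for $p=3$. For $p=3$ and $M\to\infty$, its diagonal entries are $\frac14B(\frac14,\frac12)+o(1)$ and $(\frac23+o(1))M^{3/2}$. The first value comes from (\ref{beta}) with $\psi=s^{-2}$. The off-diagonal entry is $O(M^{1/2})$. So the form is positive definite for large $M$. We fix such an $M$, then a small $\f_0$, and finally take $-\theta$ large. $\Box$

\hd{Example 6.3: the hyperelastic rod equation.} Here
$$N=2\omega+2\f_0+X,\qquad r=2\omega+\f_0+\f_1+X-v .$$
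The map $u\mapsto-u(-x,t)$ preserves $\gamma$ and changes the signs of $\omega$, $v$ and $\kappa$.

\hd{Proof of Theorem IV.} (i) By the symmetry we may assume $\kappa>0$, so that $\min|v-\gamma\f|=\kappa_1$. We have $K=K_1(1-\lambda(1-y))$ with $\lambda=(1-\gamma)h/K_1$. By (\ref{J}) and (\ref{beta}), $J$ is a positive multiple of $P_2(\lambda)$, whose roots are $5\pm2\sqrt{10}$. By (\ref{Gamma}), $\lambda$ lies between $0$ and $(1-\gamma)h/\kappa_1$. Hence $J\ge0$, and Theorem I applies.

(ii) For $\gamma=1$, part (i) covers every wave. For $(\gamma,\omega)=(3,0)$, the function $r+\kappa=2(\bar X-X)$ changes sign, so there are no waves. We construct unstable waves in the remaining cases.

{\it The case $\gamma=0$.} Take $X_1=X_0+1$, with $X_0$ chosen so that $v_*=2\omega+3X_0+1$ is small and positive. Then $S(X_0,X_1)$ has the sign of $P_2(1/v_*)<0$, and Proposition 1 applies.

{\it The case $\gamma>0$, $\gamma\ne1$.} We have
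$$N-b=2\omega+(3-\gamma)X_0+(1-\gamma)(X-X_0).$$
If $\gamma\ne3$, choose $X_0$ so that this vanishes at $X_c=X_0+1$. If $\gamma=3$, we may assume $\omega>0$ by the symmetry, and take $X_c=X_0+\omega$. Then use Propositions 2 and 1.

{\it The case $\gamma<0$.} Let $h=1$ and $0<\varepsilon,\eta<1$. Since $\gamma\ne3$, we can choose $\f_0$ and $v$ so that $r=y+\varepsilon$ and $\kappa=|\gamma|(y+\varepsilon\eta)$. The substitution $y=\varepsilon s$ shows that, as $\varepsilon\to0$,
$$q(1-y)=-|\gamma|^{1/2}\varepsilon^{-3/2}(C_\eta+o(1)),\qquad C_\eta=\fp\int_0^\infty\frac{(s+\eta)^{1/2}ds}{[s(s+1)]^{3/2}} .$$
As $\eta\to0$, the contribution of $(0,\eta)$ to $C_\eta$ stays bounded, by scaling. The rest tends to $+\infty$ by Fatou's lemma. Fix $\eta$ with $C_\eta>0$.

Now $r/\kappa$ is bounded and $W\le|\gamma|^{1/2}(y+\varepsilon)^{-1}$. Hence $q(1-y,G)=O(\varepsilon^{-1/2})$. Also $q(G)\le-\int W\Pi^{1/2}dX\le-c<0$ uniformly in $\varepsilon$. For small $\varepsilon$, the form $q$ is therefore negative definite on ${\rm span}\{1-y,G\}$, and the wave is unstable by Theorem 1. $\Box$

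\section{Small-amplitude travelling waves.}

\hd{Proof of Theorem V.} After a reflection we may assume $b(X_0)<v_0<a'(X_0)$. Use the variable $s=2(X-\bar X)/h\in[-1,1]$, and let $(\f_0,\f_1,v)\to(X_0,X_0,v_0)$. Then $\kappa$ and $r$ converge in $C^2[-1,1]$ to the positive constants $v_0-b(X_0)$ and $a'(X_0)-v_0$. So $W$ converges to a constant $W_*>0$.

The functions $s$ and $g=1-G/G(\bar X)$ belong to $\cG$, and $g\to s^2$ in $C^2$. By (\ref{I}),
\begin{align*}
\frac{h^2}4\,q(\alpha_1s+\alpha_2g)&\to W_*\int_{-1}^1\big((\alpha_1s+\alpha_2s^2)^2\big)''\sqrt{1-s^2}\,ds\\
&=\pi W_*\big(\alpha_1^2+\tfrac32\alpha_2^2\big).
\end{align*}
The limit is positive definite, and Theorem 1 gives stability. $\Box$

\end{document}
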